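# The sharp constant for strong unique continuation and doubling with critically singular coefficients

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$, $\mathbb B_r=\{|x|<r\}\subset\mathbb R^n$, and $P=\sum a_{jk}(x)\partial_j\partial_k$. The coefficients are complex valued and Lipschitz with constant $L$, and $a_{jk}(0)=\delta_{jk}$. Any elliptic operator with real coefficients at $0$ takes this form, up to sign, after a linear change of variables. We study complex-valued solutions $u\in L^2(\mathbb B_R)\cap H^2_{\rm loc}(\mathbb B_R\setminus\{0\})$ of
$$|Pu|\le \frac{A}{|x|^2}|u|+\frac{B}{|x|}|\nabla u|,\qquad A,B\ge0. \tag{1}$$
Put
$$M(r)=\|u\|_{L^2(\mathbb B_r)},\qquad N(r)=\log_2\frac{M(r)}{M(r/2)} .$$
We call $u$ *flat* if $M(r)=O(r^j)$ for every $j$. *Strong unique continuation* (SUCP) means that every flat solution vanishes near $0$.

### Previous results

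Hörmander [H] proved SUCP for subcritical singularities, and Pan [P] proved it for $P=\Delta$, $B=0$. Regbaoui [R] proved it for (1) with $B$ sufficiently small. For $P=\Delta$, Grammatico [G] obtained the explicit range $B<1/\sqrt2$.

In the other direction, Wolff [W] gave counterexamples with large $B$. Alinhac and Baouendi [AB] gave planar counterexamples for every $B>1$.

Lin, Nakamura and Wang [LNW] made Regbaoui's theorem quantitative. For sufficiently small $B$ they proved a doubling inequality and bounded the vanishing order in terms of a ratio of $L^2$ norms. The bound produced by their proof is superlinear in the logarithm of that ratio.

Sharp constants were found recently for two first order planar systems: the Dirac operator (Cassano [C]) and the vector-valued $\bar\partial$ operator (Chen, Fan and Tang; see [PZ, §2]). To my knowledge, the sharp constant for the scalar inequality (1) was not known in any dimension, even for $P=\Delta$.

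### New results

Call $(A,B)$ **admissible** if one of the following holds:

- $B<1/\sqrt2$;
- $n\ge4$, $B=1/\sqrt2$ and $A\le (n-2)/4$;
- $n=3$, $B=1/\sqrt2$ and $A<1/4$.

**Theorem 1.** Let $(A,B)$ be admissible and $\varepsilon>0$. There are $R_0,C>0$, depending only on $n,L,A,B,\varepsilon$, with the following property. If $R\le R_0$, $u$ solves (1) in $\mathbb B_R$, and $M(R/2)>0$, then
$$N(r)\le d:=(1+\varepsilon)N(R)+C\qquad\text{for all }0<r\le R/2 .$$
Consequently $M(r)\ge (r/2R)^{d}M(R)$ for $0<r\le R$, and SUCP holds.

Homogeneous harmonic polynomials show that $1+\varepsilon$ cannot be replaced by a number below $1$.

**Theorem 2.** In each of the following cases, (1) with $P=\Delta$ has a flat solution $u\in C^\infty(\mathbb R^n;\mathbb C)$ that does not vanish identically in any neighbourhood of $0$:

1. $n\ge3$, $A=0$, $B>1/\sqrt2$;
2. $n\ge4$, $A>(n-2)/4$, $B=1/\sqrt2$;
3. $n=2$, $A=0$, $B>\pi/4$.

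Together these theorems give a complete classification in dimension at least four.

**Corollary.** For $n\ge4$, SUCP holds for all inequalities (1) with given constants $A,B$ if and only if
$$B<\frac1{\sqrt2},\qquad\text{or}\qquad B=\frac1{\sqrt2}\ \text{ and }\ A\le\frac{n-2}4 .$$
Whenever it holds, so does the doubling estimate of Theorem 1.

The threshold for $B$ is also $1/\sqrt2$ when $n=3$. In the plane, however, Grammatico's constant is not sharp.

**Theorem 3.** There is an absolute constant $\delta_0>0$ such that SUCP holds for $n=2$, $P=\Delta$, $B\le 1/\sqrt2+\delta_0$ and every $A$.

Two questions are left open: the case $n=3$, $B=1/\sqrt2$, $A\ge1/4$, and the exact planar threshold for $\Delta$, which now lies in $(1/\sqrt2,\pi/4]$.

The proofs use only standard elliptic estimates, but they borrow several ideas. The use of two Carleman weights comes from [LNW], and the method of §2.2 from [H]. Passing between harmonic polynomials of increasing degree is the scheme of [W, AB], also used in [C]. Section 5 uses an invariant cone, as in the theory of inertial manifolds.

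## 2. Two Carleman estimates

Write $x=e^{-t}\omega$ with $\omega\in S^{n-1}$. Put $\nu=(n-2)/2$ and $\Lambda=(\nu^2-\Delta_{S^{n-1}})^{1/2}$. Then
$$|x|^2\Delta=(\partial_t-\nu)^2-\Lambda^2,\qquad \operatorname{spec}\Lambda=\{\nu,\nu+1,\dots\}.$$
In this section, norms and integrals refer to the measure $dt\,d\omega=|x|^{-n}dx$. For integers $k\ge0$ set
$$\tau_k=k+\frac12-\frac{\nu}{16(k+\nu+\frac12)^2}.$$
The small shift from $k+\frac12$ serves to include the corner $A=(n-2)/4$.

**Proposition 4.** Let $(A,B)$ be admissible. There are $c,R_1>0$ such that, for all large $\tau$ and compactly supported $f\in H^2$,
$$\|w|x|^2Pf\|\ge \Big(A+\frac c\tau\Big)\|wf\|+B\|w|x|\nabla f\| \tag{2}$$
in each of the following situations:

- **(I)** $\tau=\tau_k$, $w=|x|^{-\tau}$, and $\operatorname{supp}f\subset\{0<|x|<\tau^{-4}\}$;
- **(II)** $w=|x|^{-\tau}\exp(\tau|x|^{1/6})$, and $\operatorname{supp}f\subset\{\tau^{-5}<|x|<R_1\}$.

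All constants depend only on $n,L,A,B$.

By density we may assume that $f$ is smooth. Put $v=wf$.

### 2.1. Proof in situation (I)

Let $\mu=k+\nu+\frac12$ and $p=\tau+\nu=\mu-\nu/(16\mu^2)$. Take the Fourier transform in $t$ and expand in eigenspaces $\Lambda=\lambda$. Then $\|w|x|^2\Delta f\|=\|m\hat v\|$ and $\|w|x|\nabla f\|=\|g\hat v\|$, where
$$m=|p-\lambda+i\xi|\,|p+\lambda+i\xi|,\qquad g^2=\xi^2+p^2+\lambda^2-2\nu p .$$

If $B<1/\sqrt2$, fix $\theta\in(0,1)$ with $B^2/(1-\theta)<1/2$. If $B=1/\sqrt2$, put $\theta=\nu/(2\mu)$. We claim that for large $k$
$$H:=\frac{A^2}{\theta}+\frac{B^2}{1-\theta}\,g^2\le(1-c\mu^{-2})\,m^2 . \tag{3}$$

Since $m(\xi)^2\ge m(0)^2+p^2\xi^2$ and $H(\xi)\le H(0)+\xi^2$, it suffices to take $\xi=0$. If $|\lambda-\mu|\ge3/2$, then $m^2\ge2(p+\lambda)^2$ and $H\le(p+\lambda)^2$, so (3) holds. The remaining eigenvalues are $\lambda=\mu\pm\frac12$. For these,
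$$m^2=\mu^2\pm\frac\mu2+\frac1{16}\pm\frac\nu4+O(\mu^{-1}),\qquad g^2=2\mu^2+(\pm1-2\nu)\mu+\frac14+O(\mu^{-1}).$$
This gives (3) when $B<1/\sqrt2$. When $B=1/\sqrt2$, expand
$$\frac{B^2}{1-\theta}=\frac12\Big(1+\frac\nu{2\mu}+\frac{\nu^2}{4\mu^2}+O(\mu^{-3})\Big).$$
For both signs we obtain
$$m^2-H=\frac{2\mu}{\nu}\Big(\frac{\nu^2}4-A^2\Big)+\frac{4\nu^2-1}{16}+O(\mu^{-1}).$$
Admissibility means that $A\le\nu/2$ and $\nu\ge1$, or $A<\nu/2$ and $\nu=1/2$. In both cases the right side is bounded below by a positive constant for large $k$. Since $m^2\sim\mu^2$, this proves (3).

By (3) and the inequality $(a+b)^2\le a^2/\theta+b^2/(1-\theta)$,
$$A\|wf\|+B\|w|x|\nabla f\|\le(1-c\tau^{-2})\|w|x|^2\Delta f\|. \tag{4}$$

Next, $|p-\lambda+i\xi|\ge1/3$, so $|p+\lambda+i\xi|\le C\tau|p-\lambda+i\xi|$. Hence $\tau^2+\lambda^2+\xi^2\le C\tau m$, which gives
$$\tau^2\|wf\|+\|w|x|^2\nabla^2f\|\le C\tau\|w|x|^2\Delta f\|. \tag{5}$$
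On the support of $f$ we have $|a_{jk}-\delta_{jk}|\le L\tau^{-4}$. Therefore
$$\|w|x|^2(P-\Delta)f\|\le C\tau^{-3}\|w|x|^2\Delta f\|.$$
Combining this with (4) and (5) proves (2). ∎

### 2.2. Proof in situation (II)

Let $X_0=\partial_t$, and let $X_1,X_2,\dots$ be the standard rotation fields on the sphere, so that $\sum_{j\ge1}X_j^2=\Delta_{S^{n-1}}$. These fields are skew-adjoint, and their commutators are constant linear combinations of them. Write $X^\alpha$ for a product of $|\alpha|$ of them, and set
$$[v]_j=\sum_{|\alpha|\le j}\tau^{j-|\alpha|}|X^\alpha v|.$$

Now put $p(t)=\nu+\tau(1-\frac16e^{-t/6})$, so that $p'=\tau e^{-t/6}/36$. Then $w|x|^2Pf=Qv$, where $Q=Q_0+Q_1$ and
$$Q_0=\partial_t^2-2p\partial_t+p^2-p'-\Lambda^2,\qquad Q_1=\sum_{|\alpha|\le2}e_\alpha\tau^{2-|\alpha|}X^\alpha .$$
The Lipschitz hypothesis gives $|e_\alpha|+|Xe_\alpha|\le Ce^{-t}$. Let $Q^\sharp$ and $Q_0^\sharp$ be obtained by conjugating the coefficients and replacing each $X^\alpha$ by $(-1)^{|\alpha|}X^\alpha$.

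For a Lipschitz function $a$ and $|\alpha|,|\beta|\le2$, we have
$$\tau^{4-|\alpha|-|\beta|}\Big|\int a\big(X^\alpha v\,\overline{X^\beta v}-(-1)^{|\alpha|+|\beta|}X^\beta v\,\overline{X^\alpha v}\big)\Big|\le C\int(|a|+|Xa|)[v]_1[v]_2 .$$
To see this, exchange the fields by parts one at a time, always taking the next field from a factor of highest order. Each error comes from a commutator or a derivative of $a$. It has total order at most $|\alpha|+|\beta|-1$, and at most two derivatives on each factor.

Apply this to every term of $\|Qv\|^2-\|Q^\sharp v\|^2$ that contains some $e_\alpha$. We get
$$\|Q_0v\|^2-\|Q_0^\sharp v\|^2\le\|Qv\|^2+C\int e^{-t}[v]_1[v]_2 .$$
Direct integration by parts gives
$$\|Q_0v\|^2-\|Q_0^\sharp v\|^2=4\int p'\big(|v_t|^2-|\Lambda v|^2+(3p^2+O(\tau))|v|^2\big),$$
$$\operatorname{Re}\langle Q_0v,p'v\rangle=\int p'\big(-|v_t|^2-|\Lambda v|^2+(p^2+O(\tau))|v|^2\big).$$
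Subtract eight times the second identity from the first. For large $\tau$ the result controls $I:=\int p'[v]_1^2$. Since $|Q_1v|\,|p'v|\le Ce^{-t}[v]_1[v]_2$, it follows that
$$I\le C\|Qv\|^2+C\|Qv\|\,\|p'v\|+C\int e^{-t}[v]_1[v]_2 . \tag{6}$$

Here $\|p'v\|^2\le I/\tau$. For the last term, apply the $H^2$ estimate for $\partial_t^2+\Delta_{S^{n-1}}$ to $e^{-t/2}v$. If $R_1$ is small, $Q_1$ can be absorbed, and we find
$$\|e^{-t/2}[v]_2\|\le C\|Qv\|+C\tau\|e^{-t/2}[v]_1\|.$$
So the last term in (6) is at most $C\|Qv\|^2+CR_1^{5/6}I$. For small $R_1$ and large $\tau$ we conclude that $I\le C\|Qv\|^2$.

Finally, $p'\ge\tau^{1/6}/36$ on the support of $v$, and $w(|f|+|x||\nabla f|)\le C[v]_1$. Hence
$$\|Qv\|\ge c\tau^{1/12}\big(\|wf\|+\|w|x|\nabla f\|\big),$$
which implies (2) for large $\tau$. ∎

## 3. Proof of Theorem 1

Fix $\eta\in(0,1/20)$ with $\big(\frac{1+2\eta}{1-2\eta}\big)^2\le1+\varepsilon$, and put $\vartheta=2^{-\eta/4}$. For either weight $w$, let $W(s)=s^{-n/2}w(s)$ and $F(s)=W(s)M(s)$. If $R_0\le R_1$ is small and $\tau$ is large, then
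$$(1-\eta)\tau\le -sW'(s)/W(s)\le(1+\eta)\tau\qquad(0<s\le R_0). \tag{7}$$

Let $0<\rho\le R/2$. In situation (I) assume $R\le\tau^{-4}$. In situation (II) assume $\rho\ge2\tau^{-5}$. Take a cutoff $0\le\chi\le1$ supported in $\vartheta^2\rho\le|x|\le\vartheta R$, equal to $1$ on $\vartheta\rho\le|x|\le\vartheta^2R$, with $|x|^j|\nabla^j\chi|\le C$ for $j=1,2$. By (1),
$$|x|^2|P(\chi u)|\le A|\chi u|+B|x||\nabla(\chi u)|+C(|u|+|x||\nabla u|)\mathbf 1_{\operatorname{supp}\nabla\chi}.$$
The coefficients are Lipschitz and close to $\delta_{jk}$, so Caccioppoli's inequality gives
$$\||x|\nabla u\|_{L^2(\vartheta^2s<|x|<\vartheta s)}\le CM(s)\qquad(s\le R).$$
Applying (2) to $\chi u$ therefore yields
$$\|W\chi u\|_{L^2(dx)}\le C\tau\big(W(\vartheta^2\rho)M(\rho)+W(\vartheta^2R)M(R)\big).$$

For $\rho\le s\le R/2$ we have $F(s)\le F(\rho)+\|W\chi u\|_{L^2(dx)}$. By (7), $W(\vartheta^2s)\le2^{\eta(1+\eta)\tau/2}W(s)$ for all $s\le R_0$. Thus, for large $\tau$,
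$$F(s)\le\tfrac12\,2^{\eta\tau}\big(F(\rho)+F(R)\big)\qquad(\rho\le s\le R/2). \tag{8}$$

Suppose that $N(R)\le(1-2\eta)\tau$. Then (7) gives $F(R/2)\ge2^{\eta\tau}F(R)$. Taking $s=R/2$ in (8) shows that $0<F(R)\le F(\rho)$. Hence $F(s)\le2^{\eta\tau}F(\rho)$. Choosing $\rho=s/2$ and using (7) again, we obtain
$$N(R)\le(1-2\eta)\tau\quad\Longrightarrow\quad N(s)\le(1+2\eta)\tau . \tag{9}$$
By (II), this holds for $4\tau^{-5}\le s\le R/2$. By (I), it holds for all $0<s\le R/2$ provided $\tau=\tau_k$ and $R\le\tau^{-4}$.

Now take $\tau=\tau_*+N(R)/(1-2\eta)$, where $\tau_*$ is a large constant. Let $\tau'$ be the least $\tau_k\ge\frac{1+2\eta}{1-2\eta}\tau$. Then $\tau'\le\frac{1+2\eta}{1-2\eta}\tau+2\le2\tau$.

If $R\le(\tau')^{-4}$, apply (9) in situation (I) with parameter $\tau'$.

Otherwise put $R'=\frac12(\tau')^{-4}$, so that $8\tau^{-5}\le R'\le R/2$. Situation (II) gives
$$N(s)\le(1+2\eta)\tau\le(1-2\eta)\tau'\qquad (R'/2\le s\le R/2).$$
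Situation (I), applied in $\mathbb B_{R'}$ with parameter $\tau'$, then covers $s\le R'/2$.

In both cases $N(s)\le(1+2\eta)\tau'\le(1+\varepsilon)N(R)+C$ for all $s\le R/2$. Iterating over the radii $2^{-j}R$ gives the lower bound for $M$. In particular, a flat solution has $M(R/2)=0$. ∎

## 4. Proof of Theorem 2

In this section $P=\Delta$ and $r=|x|$. Inequality (1) is then invariant under dilations, orthogonal maps, and multiplication by constants.

### 4.1. Reduction to a single transition

A *null form* is a linear form that equals $x_1+ix_2$ in some orthonormal coordinates. Its powers are harmonic. A *$k$-transition* is a solution $U\in C^\infty(\mathbb R^n)$ of (1) that equals $z_1^k$ for large $r$ and $cz_2^{k+1}$ for small $r$, where $z_1,z_2$ are null forms and $c\ne0$.

It suffices to construct $k$-transitions for all $k\ge k_0$. Indeed, a $k$-transition satisfies $|\nabla^jU|\le C_kr^{k-j}$ for $j\le k$. So do its rescalings $\rho^kU(x/\rho)$, with the same $C_k$.

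Start from $(x_1+ix_2)^{k_0}$. Suppose we have a solution equal to $d_kz^k$ near $0$, with $d_k\ne0$ and $z$ a null form. Choose $r_k$, at most half the previous radius, so small that this equality holds in $\mathbb B_{r_k}$ and $|d_k|C_kr_k\le1$. In $\mathbb B_{r_k}$, replace the solution by $d_k$ times a rescaled and orthogonally transformed $k$-transition that equals $z^k$ for $r\ge r_k/2$.

The limit $u$ of this process satisfies
$$|\nabla^ju|\le r^{k-j-1}\qquad(r_{k+1}\le r\le r_k,\ j\le k).$$
Thus $u$ is smooth and flat, and it does not vanish identically on any of these annuli.

For $n\ge3$ we use $z_1=x_1+ix_2$ and
$$z_2=x_3+ix_4\quad(n\ge4),\qquad z_2=x_1+i(-x_2\cos\gamma+x_3\sin\gamma)\quad(n=3),$$
where $\gamma>0$ is small and will be chosen in terms of $B$. Put $\zeta_j=\nabla z_j$ and $Z_j=\zeta_j\cdot\nabla$. The dot product is bilinear, so $\zeta_j\cdot\zeta_j=0$, while $|\zeta_j|^2=2$.

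To build a transition we create a small multiple of $z_2^{k+1}$, make it dominant, and then remove $z_1^k$.

### 4.2. Creating and removing a small term

**Lemma 5.** Let $n\ge3$, $\{z,\tilde z\}=\{z_1,z_2\}$ and $k,l\ge2$. There is $G\in C^\infty(\mathbb R^n)$, with $G=0$ for $r\le1$ and $G=\tilde z^{\,l}$ for $r\ge4$, such that for all sufficiently small $|\epsilon|$ both functions
$$u=z^k+\epsilon G,\qquad u=z^k+\epsilon(\tilde z^{\,l}-G)$$
satisfy $r|\Delta u|\le\frac12|\nabla u|$.

*Proof.* Both functions are harmonic outside $1\le r\le4$. It suffices to find $G$ and a smooth complex vector field $X$ such that, on this annulus,
$$X\tilde z=0,\qquad |Xz^k|\ge c|z|^k,\qquad |\Delta G|+|XG|\le C|z|^k. \tag{10}$$
For then $|\Delta u|\le C|\epsilon||z|^k$ and $|Xu|\ge(c-C|\epsilon|)|z|^k$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. The last estimate in (10) is automatic away from $\{z=0\}$. So we need only construct $G$ in a thin tube around $\{z=0\}$, and then patch it to $\chi(r)\tilde z^{\,l}$ with a cutoff in $|z|$.

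*Case $n\ge4$.* Relabel coordinates so that $z=x_1+ix_2$. Then $\tilde z$ depends only on $y=(x_3,\dots,x_n)$. Take $X=x_1\partial_2-x_2\partial_1$ and
$$G=\sum_{j=0}^k\frac{(-1)^j|z|^{2j}}{4^j(j!)^2}\,\Delta_y^j\big(\chi(|y|)\tilde z^{\,l}\big).$$
Then $Xz=iz$ and $XG=0$. The sum for $\Delta G$ telescopes, leaving $O(|z|^{2k})$. In a thin tube, $G$ has the required values for $r\le1$ and $r\ge4$.

*Case $n=3$.* Write $\tilde z=x_1+iy$, where $x_1,y$ are part of an orthonormal coordinate system. Take $X=\partial_1+i\partial_y$, so that $X\tilde z=0$ and $Xz=1+\cos\gamma$. Put
$$G=\tilde z^{\,l}\sum_{j=0}^{k+1}\frac{(-ix_1)^j}{j!}\,\partial_y^j\big[\chi(|y|/\sin\gamma)\big].$$
The sum for $XG$ telescopes, leaving $x_1^{k+1}$ times a smooth function. Hence $\Delta G=\bar XXG=O(|x_1|^k)$. Since $|x_1|\le|z|$, this gives (10). On $\{z=0\}$ we have $|y|=r\sin\gamma$, so $G$ again has the required values in a thin tube. ∎

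### 4.3. Exchanging the dominant term

**Lemma 6.** Assume case 1 or case 2 of Theorem 2. One can choose $\gamma$ (if $n=3$) and smooth functions $\psi_1^0,\psi_2^0$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $0$, so that the following holds for all large $k$. Let $\phi\in C^\infty(\mathbb R;\mathbb R)$, and suppose that $b=\phi'$ satisfies
$$0\le b\le\tfrac12+k^{-2},\qquad |b'|+|b''|\le k^{-2}. \tag{11}$$
Put $\Psi_j=(-1)^{j-1}\big(\phi(\log r)+b(\log r)\psi_j^0\big)$. Then for all $c_1,c_2\in\mathbb C$ the function
$$u=c_1z_1^ke^{\Psi_1}+c_2z_2^{k+1}e^{\Psi_2}$$
solves (1) in $\mathbb R^n\setminus\{0\}$.

*Proof.* The family of such $u$ is dilation invariant, so we work at a point with $r=1$. Write
$$\psi_j=\log r+\psi_j^0,\quad b_j=(-1)^{j-1}b(0),\quad k_j=k+j-1,\quad \alpha_j=k_jc_jz_j^{k_j-1}e^{\Psi_j}.$$
If $\alpha_1=\alpha_2=0$, then $\Delta u=0$ at the point. Otherwise normalize so that $|\alpha_1|^2+|\alpha_2|^2=1$.

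By (11), $\nabla\Psi_j=b_j\nabla\psi_j+O(k^{-2})$ and $\Delta\Psi_j=b_j\Delta\psi_j+O(k^{-2})$. Therefore
$$\begin{aligned}
u&=\frac1k\sum_j\alpha_jz_j+O(k^{-2}),\\
\nabla u&=\sum_j\alpha_j\Big(\zeta_j+\frac{b_jz_j}{k}\nabla\psi_j\Big)+O(k^{-2}),\\
\Delta u&=\sum_j2b_j\alpha_j\Big(Z_j\psi_j+\frac{z_j}{2k}\big(\Delta\psi_j+b_j\nabla\psi_j\cdot\nabla\psi_j\big)\Big)+O(k^{-2}).
\end{aligned}\tag{12}$$
All implicit constants depend only on the $\psi_j$, which will not depend on $k$.

**Case 1, $n\ge4$.** Take $\psi_j=\log r$, so that $Z_j\psi_j=z_j$. Since $|z_1|^2+|z_2|^2\le1$, Cauchy–Schwarz gives $|\Delta u|\le1+O(1/k)$. Since $\zeta_1\cdot\bar\zeta_2=0$, we have $|\nabla u|=\sqrt2+O(1/k)$. This proves (1) for large $k$.

**Case 1, $n=3$.** Let $\delta>0$ and $s=x_3/(\delta r)$. Take
$$\psi_1=\log r+\tfrac12\log(1+s^2),\qquad \psi_2=\log r+\frac{i\delta z_2}{r\sin\gamma}\arctan s .$$
We have $Z_jr=z_j/r$, $Z_1x_3=0$, $Z_2x_3=i\sin\gamma$ and $Z_2z_2=0$. Hence, at $r=1$,
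$$Z_1\psi_1=\frac{z_1}{1+s^2},\qquad Z_2\psi_2=\frac{s^2z_2}{1+s^2}-\frac{i\delta z_2^2}{\sin\gamma}\Big(\arctan s+\frac s{1+s^2}\Big).$$
It follows that $|Z_1\psi_1|+|Z_2\psi_2|\le1+3\delta/\sin\gamma$. Also $\zeta_1\cdot\bar\zeta_2=1-\cos\gamma$. So (12) gives
$$|\Delta u|\le1+\frac{3\delta}{\sin\gamma}+O(1/k),\qquad |\nabla u|\ge\sqrt{1+\cos\gamma}-O(1/k).$$
Since $B>1/\sqrt2$, we obtain (1) by choosing $\gamma$ small, then $\delta$ small, and then $k$ large.

**Case 2.** Choose $\delta\in(0,1/2)$ such that $\nu':=\nu(1+2\delta)<2A$. Choose $\kappa\in C^\infty([0,1])$ that vanishes for $q\ge1/2$ and satisfies
$$0\le\kappa(q)\le1+(\tfrac12-\delta)q,$$
with equality on the right near $q=0$. Then $\sqrt{1-q}\,\kappa(q)\le1-\delta q$. Put
$$q_j=1-\frac{|z_j|^2}{r^2},\qquad \psi_j=\log r+\int_0^{q_j}\frac{1-\kappa(q)}{2q}\,dq .$$
At $r=1$ we have $Z_jq_j=-2z_jq_j$, $|\nabla q_j|^2=4q_j(1-q_j)$, $x\cdot\nabla q_j=0$ and $\Delta q_j=4\nu-2nq_j$. The real functions $\psi_j$ therefore satisfy
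$$Z_j\psi_j=z_j\kappa(q_j),\qquad \Delta\psi_j=\nu'+O(q_j),\qquad|\nabla\psi_j|^2=1+O(q_j).$$

Since $q_1+q_2\ge1$, we can write $\{1,2\}=\{j,j'\}$ with $q_{j'}\ge1/2$, so that $\kappa(q_{j'})=0$. Put $q=q_j$, $s=|\alpha_{j'}|$ and $\mathcal E=(q+s)/k+k^{-2}$. Then (12) gives
$$|u|=\frac1k+O(\mathcal E),\qquad |\nabla u|^2=2+\frac{2b_j}k+O(\mathcal E),$$
$$\Delta u=2b_j\alpha_jz_j\Big(\kappa(q)+\frac{\nu'+b_j}{2k}\Big)+O(\mathcal E).$$
Here $\nu'+b_j>0$ and $2|b_j|\le1+2k^{-2}$. Moreover
$$|\alpha_jz_j|\kappa(q)\le(1-s^2/2)(1-\delta q)\le1-s^2/4-\delta q .$$
The terms $b_j/(2k)$ in $|\nabla u|/\sqrt2$ and in the bound for $|\Delta u|$ cancel, leaving
$$A|u|+\frac{|\nabla u|}{\sqrt2}-|\Delta u|\ \ge\ \frac{A-\nu'/2}{k}+\frac{s^2}4+\delta q-C\mathcal E .$$
For large $k$ we have $Cq/k\le\delta q$, and always $Cs/k\le s^2/4+C^2/k^2$. Since $A>\nu'/2$, the right side is positive for large $k$. ∎

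### 4.4. The transition for $n\ge3$

Fix a large $k$. By Lemma 5, there are $\epsilon>0$ and a solution that equals $z_1^k$ for $r\ge4$ and $z_1^k+\epsilon z_2^{k+1}$ for $r\le1$.

Choose $b$ satisfying (11) and supported in $[-T-2T_0,0]$, as follows. It equals $\frac12+k^{-2}$ on the middle interval of length $T$. On the two end intervals it is given by fixed slow ramps of length $T_0$, independent of $T$. Let $\phi'=b$ and $\phi(0)=0$. For $r\le1$, replace the solution by the function in Lemma 6 with $c_1=1$ and $c_2=\epsilon$. The two functions join smoothly.

For $r\le r_*:=e^{-T-2T_0}$, the function $\phi(\log r)$ equals the constant $\phi_*=-(\frac12+k^{-2})T-c_0$, where $c_0$ is independent of $T$. In the variable $x'=4x/r_*$, the solution on $|x'|\le4$ is thus a nonzero multiple of
$$z_2(x')^{k+1}+\epsilon'z_1(x')^k,\qquad \epsilon'=\frac{4e^{2\phi_*}}{\epsilon r_*}=\text{const}\cdot e^{-2T/k^2}.$$
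Take $T$ so large that Lemma 5 applies to $\epsilon'$, with $z=z_2$, $\tilde z=z_1$ and exponents $k+1$ and $k$. Replace $z_1(x')^k$ by the corresponding $G(x')$ on $|x'|\le4$. The result is a $k$-transition. This proves cases 1 and 2.

### 4.5. The transition for $n=2$

Write $x_1+ix_2=e^{-t+i\theta}$. It suffices to find a piecewise smooth path of pairs $(\sigma,U)\in\mathbb R\times C^\infty(S^1)$, from $(k,e^{ik\theta})$ to $(k+1,e^{-i(k+1)\theta})$, along which
$$|\sigma^2U+U''|<B\big(\sigma^2|U|^2+|U'|^2\big)^{1/2}. \tag{13}$$
Indeed, parametrize the path smoothly by $s\in\mathbb R$, so that it is constant for $s\le0$ and for $s\ge1$. By compactness, $\exp(-\int_0^t\sigma_{\epsilon t'}\,dt')\,U_{\epsilon t}(\theta)$ is a $k$-transition for small $\epsilon>0$.

On the first segment of the path, keep $U=e^{ik\theta}$ and raise $\sigma$ from $k$ to $k+\frac12$. On the last, keep $U=e^{-i(k+1)\theta}$ and raise $\sigma$ from $k+\frac12$ to $k+1$. Both satisfy (13) for large $k$, since $B>1/\sqrt2$. It remains to connect them with $\sigma=k+\frac12$.

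If $|\alpha|^2+|\beta|^2=1$, the mean of $|\alpha+\beta e^{i\varphi}|$ equals the mean of $\sqrt{1+c\cos\varphi}$, where $c=2|\alpha\beta|\le1$. This mean is even and concave in $c$. It is therefore at least its value at $c=1$, which is $2\sqrt2/\pi$.

By Hahn–Banach, for each $s\in[0,\pi/2]$ there is thus a function $F_s(\varphi)$ whose Fourier coefficients $f_m(s)$ satisfy
$$f_0=\cos s,\qquad f_{-1}=-\sin s,\qquad\text{with }\ \|F_s\|_\infty\le\frac{\pi}{2\sqrt2}<\sqrt2B .$$
Taking a Fejér mean and correcting these two coefficients makes $F_s$ a trigonometric polynomial, still with $\|F_s\|_\infty<\sqrt2B$. A further small correction works for nearby $s$. By a partition of unity, we may therefore take $F_s$ smooth in $s$ and of bounded degree, with $F_0=1$ and $F_{\pi/2}=-e^{-i\varphi}$. This family does not depend on $k$.

With $\varphi=(2k+1)\theta$, set
$$U_s=e^{ik\theta}\Big(\cos s+e^{-i\varphi}\sin s-\frac1k\sum_{m\ne0,-1}\frac{f_m(s)}{4m(m+1)}e^{im\varphi}\Big).$$
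This path has the required endpoints, and
$$\sigma^2U_s+U_s''=ke^{ik\theta}F_s(\varphi)+O(1),\qquad \sigma^2|U_s|^2+|U_s'|^2=2k^2+O(k).$$
So (13) holds for large $k$. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

We may assume $B=1/\sqrt2+\delta_0\le1$. Use the coordinates $(t,\theta)$ of §4.5. Norms are now taken in $L^2(d\theta/2\pi)$ at fixed $t$, and $|Du|^2=|u_t|^2+|u_\theta|^2$.

Write $u=\sum u_j(t)e^{ij\theta}$, $\lambda_j=\max(|j|,1)$ and $f=u_{tt}+u_{\theta\theta}-u_0$. Then
$$u_j''-\lambda_j^2u_j=f_j,\qquad |f|\le B|Du|+h,\qquad h=A|u|+|u_0|.$$
Define functions $p,q$ by their Fourier coefficients
$$p_j=\frac{\lambda_ju_j+u_j'}{\sqrt2},\qquad q_j=\frac{\lambda_ju_j-u_j'}{\sqrt2}.$$
They satisfy $p_j'=\lambda_jp_j+f_j/\sqrt2$ and $q_j'=-\lambda_jq_j-f_j/\sqrt2$. The energy $E=\|p\|^2+\|q\|^2$ dominates both $\|Du\|^2$ and $\|u\|^2$.

Let $k$ be a large integer and $\tau=k+\frac12$. Put $\epsilon_j=1$ for $|j|\le k$ and $\epsilon_j=-1$ otherwise. Define
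$$J=\|p\|^2+\sum_j\epsilon_j|q_j|^2,\qquad \tilde q=\sum_j\epsilon_jq_je^{ij\theta},\qquad S=\big\||Du|-|\tilde q|\big\|^2,$$
$$K=\sum_j(k+\lambda_j)|p_j|^2+\sum_j\big(|\tau-\lambda_j|-\tfrac12\big)|q_j|^2\ \ge0 .$$
Since $u\in H^2_{\rm loc}$, the function $J$ is locally absolutely continuous. For almost every $t$,
$$\tfrac12J'+\tau J=\tfrac12E+K+\tfrac1{\sqrt2}\operatorname{Re}\langle f,p-\tilde q\rangle .$$

We have $\|p\|^2\le K/k$. Splitting the frequencies at $\lambda_j=k/2$ gives $\|u\|^2\le2K/k+4E/k^2$. Since $\|f\|\le(A+2)\sqrt E$, it follows that
$$\|f\|\|p\|+\|h\|\|\tilde q\|\le K/2+C_AE/k .$$
For the remaining term,
$$\frac B{\sqrt2}\big\langle|Du|,|\tilde q|\big\rangle\le\frac B{2\sqrt2}(2E-S)\le\Big(\frac12+\delta_0\Big)E-\frac S4 .$$
Hence
$$\tfrac12J'+\tau J\ge K/2+S/4-(\delta_0+C_A/k)E. \tag{14}$$

**Claim.** There are absolute constants $c_0\in(0,\frac12)$ and $k_0$ such that
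$$K/2+S/4+|J|\ge c_0E$$
for all $k\ge k_0$ and all data $(u,u_t)\in H^1(S^1)\times L^2(S^1)$.

*Proof of the claim.* Otherwise there is a sequence of data with $k\to\infty$, $E=1$ and $K,S,J\to0$. Since $K\to0$, we have $p\to0$, and $q$ concentrates on the frequencies $\pm k$ and $\pm(k+1)$. Along a subsequence,
$$q=e^{ik\theta}(a_0+a_1e^{i\theta})+e^{-ik\theta}(b_0+b_1e^{-i\theta})+o(1)\quad\text{in }L^2,$$
with fixed constants $a_0,a_1,b_0,b_1$. Since $E=1$ and $J\to0$,
$$|a_0|^2+|b_0|^2=|a_1|^2+|b_1|^2=\tfrac12. \tag{15}$$

Call the two main terms $q^+$ and $q^-$. Then $u_t=-(q^++q^-)/\sqrt2+o(1)$ and $u_\theta=i(q^+-q^-)/\sqrt2+o(1)$ in $L^2$. So $|Du|^2=|q^+|^2+|q^-|^2+o(1)$ in $L^1$, and
$$|Du|^2-|\tilde q|^2=4\operatorname{Re}\big[(\bar a_0a_1+b_0\bar b_1)e^{i\theta}\big]-2\operatorname{Re}\big[e^{2ik\theta}(a_0-a_1e^{i\theta})(\bar b_0-\bar b_1e^{i\theta})\big]+o(1).$$
The left side tends to $0$ in $L^1$, because $S\to0$.

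The Fourier coefficients at $2k$, $2k+1$ and $2k+2$ show that $(a_0-a_1e^{i\theta})(\bar b_0-\bar b_1e^{i\theta})\equiv0$. Thus $a_0=a_1=0$ or $b_0=b_1=0$. By (15), this gives $|\bar a_0a_1+b_0\bar b_1|=\frac12$. But the Fourier coefficient at $1$ shows that $\bar a_0a_1+b_0\bar b_1=0$. This contradiction proves the claim.

Take $\delta_0=c_0/2$. For large $k$, (14) and the claim give
$$J'\ge-(2\tau+2)|J|.$$
If $u\not\equiv0$, pick $t_0$ with $E(t_0)>0$. As $k\to\infty$ we have $J(t_0)\to E(t_0)$, so we can fix a large $k$ with $J(t_0)>0$. Then
$$E(t)\ge J(t)\ge J(t_0)\,e^{-(2\tau+2)(t-t_0)}\qquad(t\ge t_0).$$
By Caccioppoli's inequality, $\int_t^{t+1}E\le C\int_{t-1}^{t+2}\|u\|^2$ for large $t$. Hence $M(r)$ is bounded below by a power of $r$ as $r\to0$, and $u$ is not flat. ∎
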